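\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title[An elementary proof of persistence of analyticity]{An elementary proof of persistence of spatial analyticity for the dispersion-generalized periodic KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider real solutions of
\[\partial_tu-\partial_x|D_x|^\alpha u+u\partial_xu=0,\qquad \alpha\ge2,\]
on the circle. Ahn and Kwak recently showed that data in the Gevrey space $G^{\sigma_0,s}(\T)$, $s\ge-\alpha/4$, give global solutions whose radius of analyticity on $[-T,T]$ is at least $\min\{\sigma_0,c/T\}$. We give a short, self-contained proof of their theorem, including unconditional uniqueness and continuous dependence. It uses no Bourgain spaces, no space-time estimates, and no iteration of a local theorem. The Gevrey energy is placed at the regularity of the Hamiltonian, where its normal form remainder can be bounded at each fixed time by the Cauchy--Schwarz inequality. The same proof gives the radius $\min\{\sigma_0,cT^{-1/(\alpha-1)}\}$ for every $s>\frac12-\alpha$.
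\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setting}
The Korteweg--de Vries (KdV) equation describes long waves of small amplitude in shallow water. It is the case $\alpha=2$ of the family
\begin{equation}\label{eq:main}
\begin{cases}
\partial_tu-\partial_x|D_x|^\alpha u+u\partial_xu=0,\\
u(0,x)=f(x),
\end{cases}
\end{equation}
which we study on $\T=\R/(2\pi\Z)$ for real $\alpha\ge2$. All solutions are real-valued, and $|D_x|^\alpha$ has symbol $|k|^\alpha$. Smooth solutions conserve the mean, the $L^2$ norm, and the Hamiltonian
\[\frac12\int_\T\big||D_x|^{\alpha/2}u\big|^2\,dx-\frac16\int_\T u^3\,dx.\]

Analyticity is measured in the Gevrey spaces $G^{\sigma,s}=G^{\sigma,s}(\T)$, with norm
\[\|f\|_{G^{\sigma,s}}^2:=\sum_{k\in\Z}e^{2\sigma|k|}\langle k\rangle^{2s}|f_k|^2,\qquad f_k:=\frac1{2\pi}\int_\T e^{-ikx}f(x)\,dx,\]
where $\langle k\rangle=(1+k^2)^{1/2}$. For $\sigma>0$, the elements of $G^{\sigma,s}$ extend holomorphically to the strip $|\operatorname{Im}z|<\sigma$. Given $f\in G^{\sigma_0,s}$, one asks how wide a strip survives until time $T$.

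\medskip

The usual method, due to Selberg and Tesfahun \cite{ST} and applied to KdV on the line by Selberg and da Silva \cite{SS}, is to prove an almost conservation law in Bourgain spaces on a short time interval and to iterate it. In this way Himonas, Kalisch, and Selberg \cite{HKS} obtained a radius of order $T^{-\max\{1,4/\alpha\}}$ for \eqref{eq:main}. Ahn and Kwak \cite{AK} reached $T^{-1}$ for all $\alpha\ge2$ by adding a normal form reduction of the $G^{\sigma,0}$ energy. Their proof needs a periodic $L^4_{t,x}$ estimate for the phase $k|k|^\alpha$, bounds for smooth and sharp time cutoffs in Bourgain spaces, and the local theory of \cite{HKS}, which rests on a sharp bilinear estimate. For $\alpha=2$, Kappeler and P\"oschel \cite{KP} had earlier obtained a time-independent radius by using complete integrability.

\subsection{Main result}
Our purpose is to prove the theorem of Ahn and Kwak without these tools. The argument gives the following stronger statement.

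\begin{thm}\label{thm:main}
Let $\alpha\ge2$, $\sigma_0>0$, $s>\frac12-\alpha$, and $A>0$. Let $\mathcal D_A$ be the set of real-valued $f\in G^{\sigma_0,s}$ with $\|f\|_{G^{\sigma_0,s}}\le A$. There is $c=c(\alpha,\sigma_0,s,A)>0$ such that, with
\[\sigma(T):=\min\big\{\sigma_0,\ cT^{-1/(\alpha-1)}\big\},\]
the following statements hold.
\begin{enumerate}
\item For each $f\in\mathcal D_A$, problem \eqref{eq:main} has a global solution $u$, which belongs to $C([-T,T];G^{\sigma(T),s})$ for every $T>0$.
\item If $I$ is an interval and $\sigma>0$, two distributional solutions in $C(I;G^{\sigma,s})$ that agree at one time agree on $I$.
\item For every $T>0$, the map $f\mapsto u$ is continuous from $\mathcal D_A$ to $C([-T,T];G^{\sigma(T),s})$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{thm:main} contains \cite[Theorem 1.1]{AK}, with uniqueness and continuous dependence in the sense used there. Indeed, $-\alpha/4>\frac12-\alpha$, and if $T_0:=(c/\sigma_0)^{\alpha-1}$, then
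\[\sigma(T)=\sigma_0\min\{1,T_0/T\}^{1/(\alpha-1)}\ge\min\{\sigma_0,\ \sigma_0T_0/T\}.\]
The introduction of \cite{AK} suggests that a hyperbolic cosine weight might give the rates $T^{-1/(\alpha-1)}$ for $2<\alpha<3$ and $T^{-1/2}$ for $\alpha\ge3$. Both rates follow from Theorem \ref{thm:main}.
\end{rem}

We now describe the proof. As in \cite{AK}, we subtract a cubic correction $B$ from a Gevrey energy, so that the time derivative becomes a quartic expression $R$. At the level of $L^2$, the quartic expression is estimated in \cite{AK} only after integration in time, and this is where the harmonic analysis enters. We use instead
\[E_\sigma:=\sum_k|k|^\alpha e^{2\sigma|k|}|u_k|^2,\]
which controls $B$ and $R$ at each fixed time. We also do not ask that $E_\sigma$ be almost conserved. The frequencies $|k|\le1/\sigma$ are controlled by the exact conservation laws, while the remaining ones enter $B$ and $R$ only through $\sigma^{\alpha-1}E_\sigma$. Hence $E_\sigma$ grows at most linearly until it reaches $\sigma^{1-\alpha}$, which takes a time at least of order $\sigma^{1-\alpha}$. This is the entire long-time argument.

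A separate point is that the theorem asserts the exact initial radius $\sigma_0$ for a short time. For $s\ge-\alpha/4$, Ahn and Kwak take this from \cite[Theorem 4]{HKS} and its contraction proof. A reader who grants that result may skip Section \ref{sec:local}. We give a direct proof there, so that no dispersive estimate is used even indirectly. It relies on a dichotomy: either the frequencies in an interaction partly cancel, and the exponential weight gives decay, or they add up, and the phase is large.

\begin{rem}[Sources of the method]
Correction terms obtained by dividing by the resonance function go back to Shatah \cite{Shatah} and, for energies, to the $I$-method \cite{CKSTT}; see also \cite{HITW}. Huang and Wang \cite{HW} applied them to Gevrey energies on the line. Their use for \eqref{eq:main}, and the observation that the cubic term does not accumulate in time, are taken from \cite{AK}. We also follow \cite{AK} in the standard uniqueness and Galilean arguments of Section \ref{sec:proof}. Gevrey energies above the $L^2$ level appear, for example, in \cite{DMT,FP,BC}, and \cite{BC} separates the frequencies at $1/\sigma$. Modified energies are combined with conservation laws to bound the growth of Sobolev norms in \cite{Thirouin,PTV}.

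In Section \ref{sec:local}, the use of Galerkin systems, repeated differentiation by parts, and a splitting into high and low modes follows Babin, Ilyin, and Titi \cite{BIT}; see \cite{GKO} for iteration to arbitrary order. The good behavior of interactions between frequencies of one sign is known in other settings, for instance \cite{NW}. No result of these papers is used in the proofs below.
\end{rem}

\subsection*{Paper organization}
Section \ref{sec:prelim} sets up a finite-dimensional approximation of \eqref{eq:main}. Section \ref{sec:global} contains the long-time estimate and Section \ref{sec:local} the short-time estimate. In Section \ref{sec:proof} we pass to the limit and deduce Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

The notation $X\lesssim Y$ means $X\le CY$. Constants may always depend on $\alpha$, and they never depend on the truncation parameter $N$ below. Put $\omega(k):=k|k|^\alpha$. We use freely that $G^{\sigma,s}\hookrightarrow G^{\sigma',s'}$ for $0\le\sigma'<\sigma$ and all $s,s'\in\R$.

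For $N\ge1$, let $\Lambda:=\{k\in\Z:0<|k|\le N\}$, and let $\Pi_N$ be the Fourier projection onto $\Lambda$. Until Section \ref{sec:proof}, $u(t)$ is a real trigonometric polynomial with frequencies in $\Lambda$ which solves $\partial_tu=\partial_x(|D_x|^\alpha u-\frac12\Pi_N(u^2))$. Equivalently,
\begin{equation}\label{eq:galerkin}
(\partial_t-i\omega(k))u_k=-\frac{ik}2\sum_{k_1+k_2=k}u_{k_1}u_{k_2},\qquad k\in\Lambda.
\end{equation}
Pairing the equation with $u$ and with $|D_x|^\alpha u-\frac12\Pi_N(u^2)$ shows that
\begin{equation}\label{eq:conserved}
\sum_k|u_k|^2\qquad\text{and}\qquad\sum_k|k|^\alpha|u_k|^2-\frac13\sum_{k_1+k_2+k_3=0}u_{k_1}u_{k_2}u_{k_3}
\end{equation}
are constant in time. In particular, the solutions of the ordinary differential equation \eqref{eq:galerkin} are global.

A \emph{symbol} is a function $m$ on $\Lambda^n$, extended by zero to $\Z^n$. Define
\[\cN_k[m]:=\sum_{k_1+\dots+k_n=k}m(k_1,\dots,k_n)\,u_{k_1}\cdots u_{k_n},\qquad
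\Phi:=\sum_{j=1}^n\omega(k_j)-\omega\Big(\sum_{j=1}^nk_j\Big),\]
and let $m^+$ be the symbol on $\Lambda^{n+1}$ given by
\[m^+(k_1,\dots,k_{n+1}):=\frac12\sum_{j=1}^n(k_j+k_{j+1})\,m(k_1,\dots,k_j+k_{j+1},\dots,k_{n+1}).\]
The product rule and \eqref{eq:galerkin} give, for every $k\in\Z$,
\begin{equation}\label{eq:leibniz}
(\partial_t-i\omega(k))\cN_k[m]=i\cN_k[\Phi m]-i\cN_k[m^+].
\end{equation}

\begin{lem}[The cubic phase]\label{lem:phase}
Let $k_1,k_2,k_3$ be nonzero integers with sum zero and with moduli $a\le b\le K$. Then $K=a+b$, and
\[|\omega(k_1)+\omega(k_2)+\omega(k_3)|\ge3abK^{\alpha-1}=3|k_1k_2k_3|K^{\alpha-2}.\]
\end{lem}

\begin{proof}
Up to order and a common sign, the triple is $(a,b,-K)$. Since $\alpha\ge2$,
\[K^{\alpha+1}-a^{\alpha+1}-b^{\alpha+1}\ge K^{\alpha-2}(K^3-a^3-b^3)=3abK^{\alpha-1}.\qedhere\]
\end{proof}

\section{Normal form reduction and the long-time estimate}\label{sec:global}

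For $\sigma\ge0$, set $U_k:=e^{\sigma|k|}|u_k|$ and
\[E_\sigma:=\sum_k|k|^\alpha U_k^2,\qquad X:=\sum_k|k|(1+\sigma|k|)U_k^2,\qquad W:=\sum_kU_k.\]
The constants in this section do not depend on $\sigma$.

\begin{lem}\label{lem:energy}
There are functions $B(t)$ and $R(t)$ such that
\[\frac d{dt}(E_\sigma-B)=R,\qquad |B|\lesssim XW,\qquad |R|\lesssim XW^2.\]
\end{lem}

\begin{proof}
Let $g(k):=\omega(k)e^{2\sigma|k|}$. On the triples in $\Lambda^3$ with sum zero, define
\[m:=\frac{g(k_1)+g(k_2)+g(k_3)}{3\Phi},\]
and put $m=0$ elsewhere. The linear term in \eqref{eq:galerkin} does not change $|u_k|^2=u_ku_{-k}$. Hence, by symmetrization,
\[\frac d{dt}E_\sigma=i\sum_{k_1+k_2+k_3=0}g(k_3)\,u_{k_1}u_{k_2}u_{k_3}=i\cN_0[\Phi m].\]
By \eqref{eq:leibniz}, the required identity holds with $B:=\cN_0[m]$ and $R:=i\cN_0[m^+]$.

Let $a\le b\le K$ be as in Lemma \ref{lem:phase}. The function $g$ is odd, and it is convex on $[0,\infty)$ with $g(0)=0$. Thus the numerator of $m$ has modulus
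\[g(K)-g(b)-g(a)\le a\,g'(K)=a(\alpha+1+2\sigma K)K^\alpha e^{2\sigma K}.\]
Since $K\le2b$ and $2K=|k_1|+|k_2|+|k_3|$, Lemma \ref{lem:phase} gives
\[|m|\lesssim(1+\sigma K)\,e^{\sigma(|k_1|+|k_2|+|k_3|)}.\]
Replacing two frequencies by their sum does not increase $\sum_j|k_j|$, and at most doubles $\max_j|k_j|$. Therefore both $|m|$ and $|m^+|$ are bounded by a constant times
\[K(1+\sigma K)\prod_je^{\sigma|k_j|},\qquad K=\max_j|k_j|.\]
Among three or four frequencies with sum zero, two have modulus at least $K/3$. Assign a factor $(K(1+\sigma K))^{1/2}$ to each of these two, and apply the Cauchy--Schwarz inequality to them with the other frequencies fixed. This produces $CX$. Summation over each remaining frequency produces a factor $W$.
\end{proof}

\begin{prop}\label{prop:global}
For each $A>0$ there is $C_*=C_*(\alpha,A)\ge1$ with the following property. If $\sigma,T>0$ satisfy $2C_*(1+T)\le\sigma^{1-\alpha}$, and if $E_\sigma(0)\le A^2$, then
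\[E_\sigma(t)\le C_*(1+|t|)\qquad\text{for }|t|\le T.\]
\end{prop}

\begin{proof}
The cubic sum in \eqref{eq:conserved} has modulus at most $\sum|u_k|^2\cdot\sum|u_k|\lesssim A^2E_0^{1/2}$, where $E_0=\sum|k|^\alpha|u_k|^2$. Conservation gives $E_0(t)\lesssim A^2+A^3+A^2E_0(t)^{1/2}$. Hence $E_0(t)$ is bounded for all $t$ in terms of $\alpha$ and $A$.

Let $0<\sigma\le1$, as the hypothesis requires. For $|k|\le1/\sigma$ we have $U_k\le e|u_k|$ and $1+\sigma|k|\le2$. For the other frequencies we use
\[|k|(1+\sigma|k|)\le2\sigma k^2\le2\sigma^{\alpha-1}|k|^\alpha,\qquad \sum_{|k|>1/\sigma}|k|^{-\alpha}\lesssim\sigma^{\alpha-1}.\]
Applying the Cauchy--Schwarz inequality to each part of $W$, we obtain
\begin{equation}\label{eq:split}
X+W^2\lesssim E_0+\sigma^{\alpha-1}E_\sigma.
\end{equation}

By \eqref{eq:split} and Lemma \ref{lem:energy}, there is $C_1=C_1(\alpha,A)$ such that $|B|+|R|\le C_1$ whenever $E_\sigma\le\sigma^{1-\alpha}$. Set $C_*:=1+A^2+2C_1$, so that $E_\sigma(0)<\sigma^{1-\alpha}$. On any subinterval of $[-T,T]$ which contains $0$ and on which $E_\sigma\le\sigma^{1-\alpha}$, we have
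\[E_\sigma(t)\le A^2+2C_1+C_1|t|\le C_*(1+|t|)\le\tfrac12\sigma^{1-\alpha}.\]
By continuity, the largest such subinterval is $[-T,T]$.
\end{proof}

\section{Local-in-time estimate without loss of radius}\label{sec:local}

Fix $\sigma_0>0$ and $s>\frac12-\alpha$. Choose $\theta\in[1,\alpha)$ with $\theta+s>\frac12$, and put $\varepsilon:=\alpha-\theta>0$. Constants may now depend on these parameters and on the number $n$ of frequencies. For $\tau\ge0$, define
\[\|u\|_\tau^2:=\sum_ke^{2\sigma_0|k|}\langle k\rangle^{2s}\sup_{|t|\le\tau}|u_k(t)|^2.\]
Thus $\|u\|_0=\|u(0)\|_{G^{\sigma_0,s}}$.

All symbols in this section are supported on tuples $(k_1,\dots,k_n)\in\Lambda^n$, $n\ge2$, whose sum $k$ also lies in $\Lambda$. For such a tuple, let $K$ be the largest of the moduli $|k_j|$, and let $S$ and $P$ be the sum and the product of the other $n-1$ moduli. The amount of cancellation is measured by
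\[\Delta:=\sum_j|k_j|-|k|=K+S-|k|\ge0.\]
We write $Y\preceq Z$ if $|Y|\le C(1+\Delta)^CZ$ for some constant $C$. Note that
\begin{equation}\label{eq:compare}
|k|\le nK,\qquad K\le(1+\Delta)|k|.
\end{equation}
We denote the sequence $(\cN_k[m])_k$ by $\cN[m](u)$.

\begin{lem}\label{lem:young}
If $m\preceq P^{-\theta}$, then, uniformly in $\tau$,
\[\|\cN[m](u)-\cN[m](v)\|_\tau\lesssim(\|u\|_\tau+\|v\|_\tau)^{n-1}\|u-v\|_\tau.\]
\end{lem}

\begin{proof}
We have $e^{\sigma_0|k|}=e^{-\sigma_0\Delta}\prod_je^{\sigma_0|k_j|}$, and $e^{-\sigma_0\Delta}$ absorbs every power of $1+\Delta$. By \eqref{eq:compare},
\[e^{\sigma_0|k|}\langle k\rangle^s|m|\lesssim K^sP^{-\theta}\prod_je^{\sigma_0|k_j|}.\]
Write the difference as a sum of $n$ multilinear terms, each with one factor $u-v$, and bound every Fourier coefficient by its supremum in time. Apply Young's inequality with the factor of largest frequency in $\ell^2$ and the others in $\ell^1$. This proves the claim, because $\theta+s>\frac12$ implies $\sum_k|k|^{-\theta}e^{\sigma_0|k|}\sup_{|t|\le\tau}|u_k|\lesssim\|u\|_\tau$.
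\end{proof}

Let $M\ge1$ be a parameter, and define the nonresonant sets of $n$-tuples by
\[\Gamma_2:=\{|k|>M\},\qquad \Gamma_n:=\{\Delta\le S/2\}\quad(n\ge3).\]
For $n=2$, Lemma \ref{lem:phase} applied to $(k_1,k_2,-k)$ gives
\begin{equation}\label{eq:phase2}
|\Phi|\ge3|k_1k_2||k|^{\alpha-1}.
\end{equation}
On $\Gamma_n$ with $n\ge3$ we have $|k|\ge K+S/2$, and therefore
\begin{equation}\label{eq:phasen}
|\Phi|\ge|k|^{\alpha+1}-\sum_j|k_j|^{\alpha+1}\ge(K+S/2)^{\alpha+1}-K^\alpha(K+S)\ge\tfrac12K^\alpha S.
\end{equation}
We may thus define symbols recursively by
\[\mu_2:=\frac k2,\qquad \beta_n:=\mathbf 1_{\Gamma_n}\frac{\mu_n}\Phi,\qquad \mu_{n+1}:=\beta_n^+.\]
Fix an integer $r\ge3$ with $(r-1)\varepsilon\ge\alpha+1$.

\begin{lem}\label{lem:symbols}
For $2\le n<r$ we have $\beta_n\preceq M^{-\varepsilon}P^{-\theta}$, uniformly in $M$. With constants that may depend on $M$, we also have $\mathbf 1_{\Gamma_n^c}\mu_n\preceq P^{-\theta}$ and $\mu_r\preceq P^{-\theta}$.
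\end{lem}

\begin{proof}
Put $\lambda:=|k|^{1-\alpha}$. We first show that, uniformly in $M$,
\begin{equation}\label{eq:induction}
|\beta_n|\lesssim\frac{|k|\lambda^{n-1}}{|k_1\cdots k_n|}\quad(n\ge2),\qquad\quad
|\mu_n|\lesssim\frac{|k|\lambda^{n-2}S}{P}\quad(n\ge3).
\end{equation}
The bound for $\beta_2$ follows from \eqref{eq:phase2}. Assume the bound for $\beta_{n-1}$. In the $j$th term of $\mu_n=\beta_{n-1}^+$, the factor $k_j+k_{j+1}$ either vanishes or cancels the same factor in the denominator. That term is therefore at most a constant times
\[|k|\lambda^{n-2}\frac{|k_jk_{j+1}|}{|k_1\cdots k_n|}\le|k|\lambda^{n-2}\frac{KS}{KP},\]
which is the bound for $\mu_n$. Dividing by \eqref{eq:phasen} and using $K^{1-\alpha}\lesssim\lambda$ gives the bound for $\beta_n$. This proves \eqref{eq:induction}.

Since $P\le K^{n-1}\preceq|k|^{n-1}$ and $\theta\ge1$, we have $\lambda^{n-1}/P\preceq|k|^{-(n-1)\varepsilon}P^{-\theta}$. Together with $|k|\lesssim K$ and $S\preceq|k|$, this turns \eqref{eq:induction} into
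\[\beta_n\preceq|k|^{-(n-1)\varepsilon}P^{-\theta},\qquad \mu_r\preceq|k|^{\alpha+1-(r-1)\varepsilon}P^{-\theta}\le P^{-\theta}.\]
Every $\beta_n$ vanishes for $|k|\le M$, because $\beta_2$ does. The claims for $\beta_n$ and $\mu_r$ follow.

Off $\Gamma_n$ it suffices to show that $P\preceq1$ and $\mu_n\preceq1$. If $n=2$, then $|k|\le M$ and $P\le K\preceq M$. If $n\ge3$, then $S<2\Delta$, so $P\le S^{n-1}\preceq1$. Moreover $|k|\lambda^{n-2}\le1$, so \eqref{eq:induction} gives $|\mu_n|\lesssim S\preceq1$.
\end{proof}

\begin{prop}\label{prop:local}
For each $A>0$ there is $\delta=\delta(\alpha,\sigma_0,s,A)>0$ such that any two solutions $u,v$ of \eqref{eq:galerkin} with $\|u\|_0,\|v\|_0\le A$ satisfy
\[\|u-v\|_\delta\le2\|u-v\|_0.\]
\end{prop}

\begin{proof}
By \eqref{eq:galerkin} and \eqref{eq:leibniz},
\[(\partial_t-i\omega(k))u_k=-i\cN_k[\mu_2],\qquad(\partial_t-i\omega(k))\cN_k[\beta_n]=i\cN_k[\mathbf 1_{\Gamma_n}\mu_n]-i\cN_k[\mu_{n+1}].\]
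Adding these identities gives
\[(\partial_t-i\omega(k))\Big(u_k+\sum_{n=2}^{r-1}\cN_k[\beta_n]\Big)=-i\sum_{n=2}^{r-1}\cN_k[\mathbf 1_{\Gamma_n^c}\mu_n]-i\cN_k[\mu_r].\]
Subtract the same identity for $v$, multiply by $e^{-it\omega(k)}$, and integrate from $0$ to $t$. If $\|u\|_\tau,\|v\|_\tau\le3A$, then Lemmas \ref{lem:young} and \ref{lem:symbols} yield
\[\|u-v\|_\tau\le\|u-v\|_0+\big(C_AM^{-\varepsilon}+C_{A,M}\,\tau\big)\|u-v\|_\tau.\]
Choose first $M$ and then $\delta$ so that $C_AM^{-\varepsilon}+C_{A,M}\,\delta\le\frac12$. Then $\|u-v\|_\tau\le2\|u-v\|_0$ whenever $\tau\le\delta$ and $\|u\|_\tau,\|v\|_\tau\le3A$. Comparison with the zero solution improves the bound $3A$ to $2A$. Since $\|u\|_\tau$ and $\|v\|_\tau$ are continuous in $\tau$, they remain at most $2A$ up to $\tau=\delta$, and the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

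\subsection{Uniqueness}
Let $u,v\in C(I;G^{\sigma,s})$ be distributional solutions with $\sigma>0$. We may assume that $I$ is compact. Both solutions are continuous with values in every Sobolev space, and by the equation they are $C^1$ with values in every Sobolev space. For $w:=u-v$, integration by parts gives $\frac d{dt}\|w\|_{L^2}^2=-\frac12\int_\T\partial_x(u+v)\,w^2\,dx$. By Gr\"onwall's inequality,
\begin{equation}\label{eq:gronwall}
\|w(t)\|_{L^2}\le\exp\Big(|t-t_0|\,\|\partial_x(u+v)\|_{L^\infty(I\times\T)}\Big)\|w(t_0)\|_{L^2},\qquad t,t_0\in I.
\end{equation}
This proves (2).

\subsection{Data of mean zero}
There is $A'=A'(\alpha,\sigma_0,s,A)$ such that $\|f\|_{G^{\sigma_0/2,\alpha/2}}\le A'$ on $\mathcal D_A$. Let $C_*=C_*(\alpha,A')$ be given by Proposition \ref{prop:global}, and set
\[\rho(T):=c_1(1+T)^{-1/(\alpha-1)},\qquad c_1:=\min\big\{\sigma_0/2,\ (2C_*)^{-1/(\alpha-1)}\big\}.\]
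Let $f\in\mathcal D_A$ have mean zero, and let $u^N$ solve \eqref{eq:galerkin} with datum $\Pi_Nf$. Proposition \ref{prop:global} gives
\begin{equation}\label{eq:uniform}
\sup_{|t|\le T}\|u^N(t)\|_{G^{\rho(T),0}}^2\le C_*(1+T)\qquad\text{for all }T>0.
\end{equation}

For fixed $k$, the functions $u^N_k$ and $\partial_tu^N_k$ are bounded uniformly in $N$ and $t$, by \eqref{eq:galerkin} and conservation of the $L^2$ norm. By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a subsequence along which every $u^N_k$ converges locally uniformly on $\R$. The exponential decay in \eqref{eq:uniform} upgrades this to convergence in $C([-T,T];H^\ell)$ for all $T$ and $\ell$. The limit $u$ is therefore a global solution of \eqref{eq:main}, and it satisfies \eqref{eq:uniform} by Fatou's lemma. The proof of \eqref{eq:gronwall} applies to any two such limits, so the whole sequence converges to $u$.

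Let $\tilde u$ be the solution with another mean-zero datum $\tilde f\in\mathcal D_A$. Take $\delta$ from Proposition \ref{prop:local}, and define the constant in the theorem by
\[c:=\frac{c_1}4\Big(1+\frac1\delta\Big)^{-1/(\alpha-1)}.\]

Suppose first that $T\le\delta$. Proposition \ref{prop:local} and Fatou's lemma give
\[\|u\|_\delta\le2A,\qquad\|u-\tilde u\|_\delta\le2\|f-\tilde f\|_{G^{\sigma_0,s}}.\]
By the first bound, the Fourier series of $u(t)$ converges in $G^{\sigma_0,s}$ uniformly for $|t|\le\delta$, so $u\in C([-\delta,\delta];G^{\sigma_0,s})$. The second bound gives continuous dependence in this space. Since $\sigma(T)\le\sigma_0$, statements (1) and (3) hold for these $T$.

Suppose next that $T>\delta$. Then $\sigma(T)\le\rho(T)/4$ by the choice of $c$. The Cauchy--Schwarz inequality gives, with a constant depending on $\rho(T)$ and $s$,
\[\|w\|_{G^{\sigma(T),s}}^2\lesssim\|w\|_{G^{\rho(T)/2,0}}^2\lesssim\|w\|_{L^2}\|w\|_{G^{\rho(T),0}}.\]
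Taking $w=u(t)-u(t')$ and using \eqref{eq:uniform}, we see that $u\in C([-T,T];G^{\sigma(T),s})$. Now take $w=u(t)-\tilde u(t)$. The bound \eqref{eq:uniform} controls both $\|w\|_{G^{\rho(T),0}}$ and the exponential factor in \eqref{eq:gronwall}. Hence
\[\sup_{|t|\le T}\|u(t)-\tilde u(t)\|_{G^{\sigma(T),s}}^2\le C(\alpha,\sigma_0,s,A,T)\,\|f-\tilde f\|_{G^{\sigma_0,s}}.\]
This proves (1) and (3) for data of mean zero.

\subsection{The general case}
Write $f\in\mathcal D_A$ as $f=\kappa+f^\circ$, where $\kappa$ is the mean of $f$. Then $f^\circ\in\mathcal D_A$, and both $\kappa$ and $f^\circ$ depend continuously on $f$. If $v$ is the solution with datum $f^\circ$, then
\[u(t,x):=\kappa+v(t,x-\kappa t)\]
solves \eqref{eq:main} with datum $f$.

Translations form a strongly continuous group of isometries of $G^{\sigma(T),s}$. Thus, for fixed $v\in C([-T,T];G^{\sigma(T),s})$, the map $(\kappa,t)\mapsto v(t,\cdot-\kappa t)$ is continuous, and hence uniformly continuous on compact sets. It follows that $u$ belongs to $C([-T,T];G^{\sigma(T),s})$ and depends continuously on $\kappa$ in that space. For fixed $\kappa$, the map $v\mapsto u$ preserves distances. So $u$ depends continuously on the pair $(\kappa,v)$, and therefore on $f$. This completes the proof of Theorem \ref{thm:main}.\qed

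\end{document}
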